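# Comment on the double-peaked variance of the Lyapunov exponent in 1D random periodic-on-average systems: the critical disorder

Claude

*Autonomous unpublished manuscript*

The purpose of this comment is to determine the disorder at which the two peaks in the variance of the Lyapunov exponent merge. We prove that for weak dielectric contrast there is a sharp threshold in every open gap, at the thickness fluctuation
$$
\sigma_c=\frac1{n_Bk_*}\sqrt{\frac{r_*}{2h_c}}\approx1.09\,\frac{\sqrt{r_*}}{n_Bk_*},\qquad 0.422<h_c<0.424 .\tag{1}
$$
Here $k_*$ is the gap centre, $r_*$ is the reflection amplitude of one fixed layer, and $n_B$ is the refractive index of the random layers. The constant $h_c$ depends neither on the gap nor on the thickness distribution.

In [1], Deych, Zaslavsky and Lisyansky found the two peaks by simulation and saw them disappear at a critical disorder. Luan and Ye [2] recomputed the model. At $\sigma=0.0577$ they found a double peak in the first and third gaps but not in the second, where it returns at $\sigma=0.00577$. They also saw the curves of the exponent against $\sigma$ cross near the second gap instead of merging.

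Later theory gave the exact variance for Cauchy disorder, with an estimate of the critical disorder from a crossover criterion [3]. It also gave rigorous perturbative expansions [4] and variance formulas for continuum and exponentially spaced models [5,6]. A square-root law resembling (1) was found numerically for the filling of the gap by states [7]. To our knowledge, no earlier work locates the merging of the peaks or proves that it has a single threshold.

We use the model of [1,2] with a more general thickness law. Layers A have index $n_A$ and thickness $d_A$. Layers B have index $n_B$ and independent thicknesses $d_B+\sigma\xi$, where $\xi$ is bounded and has a density, mean 0 and variance 1. Put $\ell_A=n_Ad_A$, $\ell_B=n_Bd_B$ and $\eta=\ln(n_A/n_B)$. If $X_N$ is the transfer matrix of $N$ periods, let
$$
\gamma=\lim N^{-1}\langle\ln\|X_N\|\rangle,\qquad V=\lim N^{-1}\operatorname{var}\ln\|X_N\| .
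$$

Define $r\ge0$ and a continuous phase $\chi$, vanishing at $k=0$, by
$$
\cos k\ell_A+i\cosh\eta\,\sin k\ell_A=e^{i\chi}/\sqrt{1-r^2}.
$$
Let $\mathcal A$ be $E-iE'/(n_Bk)$ times a suitable constant phase. One period acts, up to sign, as
$$
\mathcal A\mapsto e^{i\phi/2}\,\frac{\mathcal A+r\bar{\mathcal A}}{\sqrt{1-r^2}},\qquad \phi=\Delta+s\xi,\tag{2}
$$
where $s=2n_Bk\sigma$, $\Delta=2\chi+2k\ell_B-2\pi m_0$, and $m_0$ numbers the gap. The gap is the set $|\sin(\Delta/2)|<r$ around $\Delta=0$. A star denotes the value at $\Delta=0$.

First consider the band structure. For $n_A=d_A=d_B=1$ and $n_B=\sqrt{1.2}$, the first two gaps are $(1.456,1.543)$ and $(2.992,3.005)$, as in [2]. Taking $n_B=1.2$ instead moves the second gap to $(2.83,2.88)$. This is the interval quoted in [1], which suggests the origin of the discrepancy noted in [2].

Next consider the dependence of $\gamma$ on disorder. Let $c_m=\langle e^{im\phi}\rangle$ and $\rho=\sup_{m\ge1}|c_m|<1$. Let $\gamma_\infty=-\frac12\ln(1-r^2)$ be the known random-phase value [8].

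**Proposition.** *At every contrast, frequency and $\sigma>0$,*
$$
\frac{1-\rho}{1+\rho}\,\gamma_\infty\le\gamma\le\frac{1+\rho}{1-\rho}\,\gamma_\infty .\tag{3}
$$

*Proof.* The variable $z=\mathcal A/\bar{\mathcal A}$ evolves by $z\mapsto e^{i\phi}w$, where $w=M(z)=(z+r)/(1+rz)$. Write $M(z)^m=\mathsf b_m+\sum_{n\ge1}\mathsf M_{mn}z^n$, so that $\mathsf b_m=r^m$. Let $\mathsf C=\operatorname{diag}(c_m)$. The stationary moments $\omega_m=\langle w^m\rangle$, $m\ge1$, obey
$$
\omega=\mathsf b+\mathsf{MC}\,\omega .\tag{4}
$$
By the classical conformal invariance of the Dirichlet integral, $\mathsf M$ is unitary for $\|\omega\|^2=\sum|\omega_m|^2/m$. Iteration of (4) from the uniform law therefore converges in this norm.

Since $M(-r)=0$, the vector $\mathsf M^{-1}\mathsf b$ has entries $-(-r)^m$. Also $\|\mathsf b\|^2=2\gamma_\infty$. Furstenberg's formula [9], $\gamma=\gamma_\infty+\langle\ln|1+rz|\rangle$, thus gives
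$$
2\gamma=\|\mathsf b\|^2+2\operatorname{Re}(\mathsf b,\mathsf{MC}\omega)=\|\omega\|^2-\|\mathsf C\omega\|^2 .
$$
By (4), $2\gamma_\infty$ lies between $(\|\omega\|-\|\mathsf C\omega\|)^2$ and $(\|\omega\|+\|\mathsf C\omega\|)^2$. Now use $\|\mathsf C\omega\|\le\rho\|\omega\|$. ∎

At strong disorder the curves thus lie near $\gamma_\infty(k)$. With the parameters of [2], this function is nearly flat around the first and third gaps. It varies rapidly around the second, because $r$ vanishes at $k=\pi$.

For example, $\gamma_\infty(2.9)/\gamma_\infty(3.0)>2.8$. For uniform $\xi$ and $\sigma=0.5$, we have $\rho\le1/(\sqrt3s)<0.19$ at both points, so (3) gives $\gamma(2.9)>\gamma(3.0)$. As $\sigma\to0$ the order is reversed, since only $k=3.0$ lies in a gap. This proves that curves cross near the second gap.

We now turn to the variance. Fix $n_B,\ell_A,\ell_B$, the law of $\xi$, and a gap with $\sin[\pi m_0\ell_A/(\ell_A+\ell_B)]\ne0$.

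**Theorem 1.** *There are $\Delta_0,\sigma_0>0$ with the following property. For every $\epsilon>0$ and all sufficiently small $\eta\ne0$, the function $V(k)$ on the window $|\Delta(k)|\le\Delta_0$ behaves as follows.*

*(a) If $(1+\epsilon)\sigma_c\le\sigma\le\sigma_0$, it has exactly one critical point, a maximum.*

*(b) If $0<\sigma\le(1-\epsilon)\sigma_c$, it has an interior local maximum on each side of $k_*$, and both exceed $V(k_*)$.*

*(c) If $0.93\,\sigma_c\le\sigma\le(1-\epsilon)\sigma_c$, its critical points are exactly two maxima and one minimum.*

Inserting the parameters of [2] in (1) gives:

| Gap | $k_*$ | $r_*$ | $\sigma_c$ | Reported in [2] |
|---|---|---|---|---|
| 1 | 1.50 | 0.091 | 0.20 | double peak at $\sigma=0.0577$ |
| 2 | 3.00 | 0.013 | 0.038 | none at $0.0577$, double peak at $0.00577$ |
| 3 | 4.50 | 0.089 | 0.066 | like gap 1 at $0.0577$ |

All four observations agree with (1), with no fitted parameter. This comparison uses the asymptotic formula at $|\eta|\approx0.09$, where we give no explicit error bound. We also do not exclude additional maxima when $\sigma<0.93\,\sigma_c$.

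The proof reduces $V$ to a universal function, determines the shape of that function, and then controls the regions outside the scaling limit. Below, $c$ and $C$ are positive constants independent of $\eta$, $\sigma$ and $k$. We write $\|\omega\|_p^2=\sum m^{2p}|\omega_m|^2$.

**Lemma 1.** *For each integer $p\ge1$, all sufficiently small $r$ and $s$, and all $\Delta$,*
$$
\|(1-\mathsf{MC})^{-1}\|_p\le C_p\,s^{-2}(1+r/s^2)^{p+1}.
$$

*Proof.* The assumptions on $\xi$ give $|c_m|^2\le1-c\min(m^2s^2,1)$. The operator $\mathsf M$ transports mean-zero densities by a diffeomorphism that is $O(r)$-close to the identity with all derivatives. Hence $\|\mathsf M\|_p^2\le1+Cr$.

Put $m_1^2=1+Cr/(cs^2)$, so that $m_1s\le1$, and put $\delta=\frac12m_1^{-2p-3}$. Use the squared norm $\|\omega\|^2+\delta\|\omega\|_p^2$. In bounding $\mathsf{MC}\omega$, the weight of $|\omega_m|^2$ is multiplied by at most
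$$
|c_m|^2\left[1+Cr\min(1,\delta m^{2p+1})\right].
$$
This is at most $1-cs^2/2$, both for $m<m_1$ and for $m\ge m_1$. Summing the Neumann series proves the claim. ∎

In this range the stationary densities are bounded. Set $\omega_0=1$, $\omega_{-m}=\bar\omega_m$, $L(z)=\ln|1+rz|$, and
$$
\Phi(z)=\langle\ln|1+zw|\rangle_w=\operatorname{Re}\sum_{m\ge1}(-1)^{m-1}\omega_mz^m/m .
$$
The use of such a logarithmic potential as a martingale corrector follows Benoist and Quint [10].

**Lemma 2.** *With averages taken in the stationary state,*
$$
V=2\operatorname{cov}(\Phi,L)-\operatorname{var}L=\big\langle\operatorname{var}_\xi\Phi(e^{i\phi}w)\big\rangle_w ,\tag{5}
$$
$$
V=\sum_{m,n\ne0}\frac{(-1)^{m+n}}{4|mn|}\,(c_{m+n}-c_mc_n)\,\omega_m\omega_n\omega_{m+n}.\tag{6}
$$

*Proof.* The product $(1+rz)(1+z'M(z))$ is symmetric in $z$ and $z'$. Take the logarithm of its modulus and average over a stationary $z'$. This gives $L-\langle L\rangle=\Phi-\mathsf T\Phi$, where $\mathsf T$ is the transition operator of $z$.

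Thus the centred $\ln|\mathcal A_N|$ is, up to a bounded term, a martingale with increments $\Phi(z_{j+1})-\mathsf T\Phi(z_j)$. Also $\ln|\mathcal A_N|-\ln\|X_N\|$ is bounded in mean square, because the initial direction has a bounded density. Therefore $V=\langle\Phi^2-(\mathsf T\Phi)^2\rangle$, which equals both expressions in (5). Expanding the second gives (6). ∎

Introduce the scaled variables
$$
h=2r_*/s_*^2,\qquad \nu=2\Delta/s_*^2,\qquad q=h^2,\qquad y=\nu^2,\qquad a=-i\nu .
$$
Equation (1) is the condition $h=h_c$. Let $f_m=\Gamma(1+a)I_{m+a}(2h)$. The product formula for Bessel functions gives
$$
f_m\bar f_0=\sum_{j\ge0}\binom{2j+m}{j}\frac{h^{2j+m}}{(1+a)_{j+m}(1-a)_j}.\tag{7}
$$
In particular $Z:=|f_0|^2\ge1$. Define $\mu_m=f_m/f_0$, $g=h\operatorname{Re}\mu_1$, and
$$
v=\operatorname{Re}\sum_{m\ge1}\frac{(-1)^{m-1}}m\,\mu_m\left[h(\mu_{m-1}+\mu_{m+1})-2g\mu_m\right].\tag{8}
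$$
The function $g$ is the known continuum Lyapunov exponent [11]. The series (8) is an analogue of the variance formulas in [6].

**Lemma 3.** *As $s_*\to0$, $2V/(s_*^2q)$ converges to $v/q$ together with any fixed number of derivatives. The convergence is uniform for bounded $h\ge0$, bounded $\nu$ and small $\eta$.*

*Proof.* As functions of $\Delta$, the ratios $r/r_*$ and $s/s_*$ have derivatives bounded uniformly in $\eta$. Hold these functions and $s_*$ fixed, and treat $h,\nu$ as independent variables.

Each derivative of $\mathsf{MC}$ in $h$ or $\nu$ supplies a factor $s_*^2$ and costs one unit of $p$. The vector $\mathsf b$ and its derivatives are $O(s_*^2)$. By Lemma 1 and the resolvent identity, $\omega$ therefore has bounded derivatives up to any fixed order, in any fixed norm $\|\cdot\|_p$. This holds on the whole window when $h$ is bounded. By (6) and $|c_{m+n}-c_mc_n|\le|mn|s^2$, with similar polynomial bounds for derivatives, $V/s_*^2$ also has bounded derivatives.

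Now $M(z)^m=z^m+mr(z^{m-1}-z^{m+1})+O(r^2)$. So every limit point of $\omega$ solves
$$
(m+a)\omega_m=h(\omega_{m-1}-\omega_{m+1}),\qquad\omega_0=1 .\tag{9}
$$
The only bounded solution is $\mu_m$. The first form of (5) gives $2V/s_*^2\to v$, and Arzelà–Ascoli gives convergence of derivatives. Division by $q$ is allowed because (6) vanishes to second order at $h=0$. ∎

**Theorem 2.** *The function $v$ is even in $\nu$. There is a constant $h_c\in(0.422,0.424)$ such that:*

*(i) $\partial_\nu^2v(h,0)$ has the sign of $h-h_c$ for every $h>0$.*

*(ii) If $0<h\le h_c$, then $\partial_\nu v<0$ for all $\nu>0$.*

*(iii) If $h_c<h\le\frac12$, there is exactly one critical point with $\nu>0$, a nondegenerate maximum.*

*Proof.* Changing the sign of $\nu$ conjugates $\mu_m$, so $v$ is even. Write $D=q\partial_q$, $F'=Z\,DF$ and $\dot F=\partial_yF$.

*Step 1: a differential equation for $R=Zv$.* Bessel's equation reads $D^2f_m=[q+(m+a)^2/4]f_m$. For $m=0$, this equation and its Wronskian give
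$$
g=\frac{DZ}{2Z},\qquad h\mu_1=g+\frac{i\nu}2\Big(1-\frac1Z\Big),\qquad Dg+g^2=q-\frac y4\Big(1-\frac1{Z^2}\Big).\tag{10}
$$
The Bessel recurrences give
$$
Df_m^2=hf_m(f_{m-1}+f_{m+1}),\qquad (m+a)Df_m^2=q(f_{m-1}^2-f_{m+1}^2).
$$
Put $\Sigma=\sum_{m\ge1}(-1)^{m-1}f_m^2/m$ and $\Omega=(\bar f_0/f_0)(\Sigma/Z)'$. Then (8) says that $R=\operatorname{Re}\Omega$.

Let $\mathcal L=D^3-(4q-y)D-2q$. Bessel's equation implies $\mathcal Lf_m^2=m(m+2a)Df_m^2$. The sums telescope, leaving
$$
\mathcal L\Sigma=q(f_0^2-f_1^2)+ahf_0f_1 .
$$
For any $F$ we have $Z^2\mathcal LF=(F/Z)'''+y(F/Z)'$. Indeed, both operators have the same leading coefficient and annihilate $f_0^2$, $Z$ and $\bar f_0^2$. These are independent for $\nu\ne0$, and $\nu=0$ follows by continuity.

Since $(f_0/\bar f_0)'=af_0/\bar f_0$, we obtain
$$
\Omega''+2a\Omega'=Z^3\left[q-(h\mu_1)^2+ah\mu_1\right].
$$
By (10), the imaginary part integrates from $q=0$ to $\operatorname{Im}\Omega'=\nu[2R-\frac12(Z^2-Z)]$. Substituting this in the real part gives
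$$
R''+4yR=Z^3Dg+y(Z^3-Z).\tag{11}
$$

*Step 2: the curvature at the centre changes sign at most once.* In Steps 2 and 3 everything is evaluated at $y=0$. There
$$
Z=I_0(2h)^2=\sum_j z_jq^j,\qquad z_j=(2j)!/j!^4 .
$$
Put $W=-\dot Z/Z$ and $U=Z\dot v$, so that $\dot g=-\frac12DW$ and $\dot R=U-WR$. Differentiate (10) and (11) in $y$, remembering that the prime contains $Z$. The result is
$$
W''=\tfrac12(Z^2-1),\qquad DR'=\tfrac12\left[ZD^2Z-(DZ)^2\right],\tag{12}
$$
$$
U''=W'\big(3R'+\tfrac12Z'\big)+\tfrac12(Z^2-9)R+\tfrac34(Z^3-Z).\tag{13}
$$
The functions $W,R,U$ and their primes vanish at $q=0$. They are therefore explicit iterated integrals of expressions in $I_0$.

By (12), $R=\frac12(Z-1)-P$, where $DP'=(DZ)^2$ and $P=P'=0$ at $q=0$. Thus
$$
U''=W'\big(3R'+\tfrac12Z'\big)+\tfrac12(Z^2-1)R+4P+\Big[\tfrac34(Z-1)^2(Z+2)-\tfrac12(Z-1)\Big].
$$
Each of these four terms, divided by $q$, increases on $(0,\frac12]$:

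- For the first two, $W'$ and $R$ are positive and increasing. The series $Z'$, $Z^2-1$ and $R'$ have nonnegative coefficients, the last because $DR'=\frac14\sum_{j,l}(j-l)^2z_jz_lq^{j+l}$.
- The ratio $P/q$ is the mean over $[0,q]$ of $(P'/q^2)(q/Z)$. Both factors increase, since $DZ\le2qZ$.
- The bracket equals $-q$ plus a series with positive coefficients, since $z_j\le z_{j-1}$ for $j\ge2$.

For $q\ge\frac12$ we have $Z\ge2$, and all four terms are positive. Hence $U''$ changes sign exactly once, from negative to positive. Integrating twice from $q=0$ shows that $U$ starts negative and has at most one positive zero.

*Step 3: location of the zero.* Equations (12) and (13) give the following Taylor coefficients, which are rational numbers printed to four decimals. Each row means $|F-\sum_{j=1}^6F_jq^j|\le e_Fq^7$ on $[0,0.18]$.

| $F$ | $F_1$ | $F_2$ | $F_3$ | $F_4$ | $F_5$ | $F_6$ | $e_F$ |
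|---|---|---|---|---|---|---|---|
| $Z^2-1$ | 4 | 7 | 7.1111 | 4.7153 | 2.1878 | 0.7468 | 0.25 |
| $Z^3-Z$ | 4 | 15 | 27.1111 | 31.6597 | 26.66 | 17.0666 | 14 |
| $Z'$ | 2 | 7 | 10.6667 | 9.4306 | 5.4694 | 2.2404 | 0.8 |
| $R'$ | 1 | 1.5 | 1.3333 | 0.7986 | 0.3458 | 0.1128 | 0.4 |
| $W'$ | 2 | −0.25 | 0.5185 | −0.2786 | 0.2049 | −0.1403 | 0.7 |
| $R$ | 1 | −0.25 | 0.2778 | −0.1684 | 0.1199 | −0.0825 | 0.5 |
| $U''$ | −1 | 22.25 | 37.2222 | 46.3953 | 36.5422 | 23.4690 | 31 |
| $U'$ | −1 | 12.125 | −3.2593 | 7.5328 | −4.4809 | 4.2639 | 21 |
| $U$ | −1 | 7.0625 | −10.0031 | 11.7299 | −12.2063 | 11.8201 | 45 |

The first four errors are tails of explicit positive series. The error for $U''$ comes from multiplying out (13) in absolute value.

For the other rows, let $Q$ be the Taylor polynomial of $DF$. Since $Z\ge1$, we have $|DF-Q|\le|F'-ZQ|$. It therefore suffices that
$$
7e_F\ge e_{F'}+\sum_{j=1}^6j|F_j|\,\tau_{7-j},
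$$
where $(\tau_1,\dots,\tau_6)=(2.3,\,1.61,\,0.58,\,0.13,\,0.02,\,0.002)$ and $\tau_j$ bounds $\sum_{l\ge j}z_lq^{l-j}$.

The last row gives $U/q=-0.0034$ at $h=0.422$ and $U/q=0.0040$ at $h=0.424$, each with error below $0.002$. Define $h_c$ by the unique positive zero of $U$. This proves (i).

*Step 4: the shape away from the centre.* Let $q\le\frac14$ and put $t=1+y$, $T=4+y$ and $Y=tZ$. We shall prove
$$
\partial_y\big(Y^4\dot v/q\big)<-0.3\qquad(y\ge0).\tag{14}
$$
Then $Y^4\dot v/q$ decreases strictly to $-\infty$, so (ii) and (iii) follow from (i).

Define
$$
J=\sum_{j\ge1}J_j,\qquad G=\sum_{j\ge1}jJ_j,\qquad J_j=\frac12\binom{2j}{j}\frac{q^{j-1}}{\prod_{l=2}^j(l^2+y)} .
$$
Then $Y=t+2qJ$, $g=qG/Y$ and $\mu_1=h(G+i\nu J)/Y$. Rearrange (8) as
$$
v=g+\operatorname{Re}\sum_{m\ge1}(-1)^m\Big[\frac{2g\mu_m^2}m-\frac{h\mu_m\mu_{m+1}}{m(m+1)}\Big],
$$
and eliminate $\mu_2$ from the term $m=1$ by (9). With $A_m=Y\mu_m$, this yields
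$$
Y^3v/q=K_1Y^2+K_2Y-K_3+E_1+E_2Y,\tag{15}
$$
where
$$
K_1=1+(G-1)(\tfrac32-J)+\tfrac12(J-1)^2,\qquad K_2=qJ^2(4G-J)-\tfrac12(G-J)^2,
$$
$$
K_3=2qG\left[G^2+(1+2qJ)J^2\right],
$$
$$
E_1=2G\sum_{m\ge2}\frac{(-1)^m}m\operatorname{Re}A_m^2,\qquad E_2=-\sum_{m\ge2}\frac{(-1)^m\operatorname{Re}(A_mA_{m+1})}{hm(m+1)} .
$$
The left side of (14) is obtained by applying $\mathcal H[F]=\ddot FY-2\dot F\dot Y-3F\ddot Y$ to (15). Note that
$$
\mathcal H[KY^2]=\ddot KY^3+2\dot KY^2\dot Y-2KY\dot Y^2-KY^2\ddot Y,
$$
$$
\mathcal H[KY]=\ddot KY^2-2K\dot Y^2-2KY\ddot Y .
$$

For $j\ge2$, the term $J_j$ is positive, decreasing and convex in $y$. It satisfies
$$
J_j\le4J_j|_{y=0}/T,\qquad -\dot J_j\le(j-1)J_j/T,\qquad \ddot J_j\le j(j-1)J_j/T^2 .
$$
Summing gives
$$
1\le J\le1.21,\qquad J\le G\le1.44,\qquad G-J\le q,
$$
$$
-\dot J\le0.91/T^2,\qquad -2\dot J\le-\dot G\le2/T^2,\qquad \ddot J\le2/T^3,\qquad \ddot G\le4.5/T^3 .
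$$
Consequently
$$
1+2q\le Y\le t+0.61,\qquad 0.97\le\dot Y\le1,\qquad 0\le\ddot Y\le\tfrac1{64},\qquad Y^2/T^3\le\tfrac1{16}.
$$
These bounds control the three main terms:

- We have $K_1\ge1$, $\dot K_1\le\dot J(3-J-G)\le0$ and $\ddot K_1\le\frac12\ddot G$. Hence $\mathcal H[K_1Y^2]\le-1.74\,Y$.
- We have $K_2\ge2.8q$ and $\ddot K_2\le q\,\partial_y^2[J^2(4G-J)]\le61q/T^3$. Hence $\mathcal H[K_2Y]\le0$.
- The function $K_3$ is decreasing, convex and at most $12.8q$. Hence $\mathcal H[-K_3]\le0.6q$.

To bound the tails, continue $E_1$ and $E_2$ analytically to $\operatorname{Re}t>0$. Here $t=1-a^2$, and $\operatorname{Re}F$ is replaced by $\frac12[F(a)+F(-a)]$. In this region $(\operatorname{Im}a)^2\ge(\operatorname{Re}a)^2-1$, which gives
$$
|j\pm a|^2\ge\tfrac12j^2-1,\qquad |1-a|\le2.26\,|2+a| .
$$
Also $|j^2+y|\ge j^2-1$, so $|G|\le1.59$. By (7),
$$
A_2=q\Big[\frac{1-a}{2+a}+\frac{4q}{(2+a)(3+a)}+\frac{15q^2}{(4+y)(3+a)(4+a)}+\cdots\Big].
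$$
The moduli of these terms sum to at most $2.87q$. Passing from $A_m$ to $A_{m+1}$ multiplies each term by a factor of modulus at most $0.54h$. Therefore $|E_1|\le3.6q$ and $|E_2|\le0.2q$.

Suppose $F$ is analytic with $|F|\le B$ in this half-plane. Expand it as $\sum\alpha_j[(t-t_0)/(t+t_0)]^j$. At $t_0>0$, Parseval's identity gives
$$
|\dot F|=\frac{|\alpha_1|}{2t_0}\le\frac B{2t_0},\qquad |\ddot F|=\frac{|\alpha_2-\alpha_1|}{2t_0^2}\le\frac{0.71B}{t_0^2}.
$$
It follows that $\mathcal H[E_1+E_2Y]\le q(2.6Y+4.6)$ for $y\ge0$.

The sum of all contributions is at most $-1.09Y+5.2q\le-1.09+3.02q<-0.3$. This proves (14). ∎

*Proof of Theorem 1, parts (a) and (c).* In both cases $h=h_c(\sigma_c/\sigma)^2\le\frac12$. We first exclude critical points with $|\nu|\ge\nu_0$, for a large constant $\nu_0$. Write $F=O_*(B)$ if $|F|+|\nu\partial_\nu F|\le CB$.

The coefficient of $r^j$ in $\mathsf M$ is a band matrix of half-width $j$. In the formal solution $\sum r^j\omega^{(j)}$ of (4), the vector $\omega^{(j)}$ is therefore supported on $m\le j$. For $m\le3$, small $\Delta_0$ and large $\nu_0$, we have $|1-c_m|\ge c|\Delta|$. So $r^j\omega^{(j)}=O_*(h^j|\nu|^{-j})$ for $j\le3$.

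Truncation at $j=3$ leaves a residual $O_*(r^4|\Delta|^{-3})$ in (4). By the resolvent estimates used in Lemma 3, the resulting error in $\omega$ and its $\nu$-derivative are $O(h^4|\nu|^{-3})$ in $\|\cdot\|_2$. Thus $\omega_m=\delta_{m1}r/(1-c_1)$, up to a vector that is $O_*(h^2\nu^{-2})$. Equation (6) then gives
$$
V=\frac{r^2}2\,\frac{1-|c_1|^2}{|1-c_1|^2}\,\big[1+O_*(1/|\nu|)\big].
$$
Hence $\nu\partial_\nu\ln V=-2+O(|\Delta|+1/|\nu|)$. Fix $\Delta_0\le\frac12$ and $\nu_0$ so that this is negative.

For $|\nu|\le\nu_0$ we use Lemma 3. By Theorem 2, all critical points of $v/q$ are nondegenerate when $h\le\frac12$ and $h\ne h_c$. This includes $h=0$, where $v/q=1/(1+\nu^2)$. Their number and type therefore persist for small $s_*$, uniformly for $h$ bounded away from $h_c$.

Choose $\sigma_0$ so that this applies for $h\le h_c/2$. For larger $h$, the quantity $s_*^2=2r_*/h$ tends to zero with $\eta$. This proves (a) and (c).

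*Proof of part (b).* It suffices to treat sequences with $\eta\to0$ and $h\to h_\infty\in(h_c,\infty]$. Along them $r,s\to0$.

We first show that $V/s^2\to0$ at the endpoints $\Delta=\pm\Delta_0$. There the map $w\mapsto M(e^{i\Delta}w)$ is conjugate to a rotation by $\Theta=\Delta+O(r)$. The conjugating Möbius map is $O(r)$-close to the identity.

In the new angle, the generator of the noise maps densities that are trigonometric polynomials to mean-zero ones of degree higher by at most one. Starting from the uniform density, we can thus solve the stationarity equation through order $s^6$. The only divisors are $1-e^{im\Theta}$ with $1\le|m|\le6$, and these stay away from zero.

The residual is $O(s^7)$, while Lemma 1 with $p=1$ bounds the resolvent by $Cs^{-6}$. So $\|\omega\|_1=O(r+s)$. By (5), $V\le Cs^2\|\omega\|_1^2=o(s^2)$, as claimed.

If $h_\infty<\infty$, Theorem 2(i) supplies $\nu_1$ with $v(h_\infty,\pm\nu_1)>v(h_\infty,0)\ge0$. Lemma 3 and the endpoint estimate then prove (b).

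If $h_\infty=\infty$, take $\Delta=\lambda r_*$ with $\lambda\in\{0,\pm1\}$. The angle of $z$ evolves by $\psi\mapsto F(\psi)+s\xi$, where
$$
F(\psi)=\psi+r_*(\lambda-2\sin\psi)+O(r_*^2)
$$
in the $C^1$ sense. This map has an attracting fixed point $\psi_+\to\arcsin(\lambda/2)$ and a repelling fixed point $\psi_-$. Let $d_\pm$ denote the distances to them.

For an integer $n\ge2$, choose a smooth function $\Lambda$ on the circle, uniformly along the sequence, as follows. It equals $d_+^{2n}$ near $\psi_+$, equals a constant minus $d_-^2$ near $\psi_-$, and has no other critical point.

The map $F$ lowers $\Lambda$ by at least $crd_+^{2n}d_-^2$. The noise changes its mean by at most $Cs^2(d_++s)^{2n-2}$, and by exactly $-s^2$ near $\psi_-$. Since $r\asymp hs^2$ and $s^2\le1/h$, the total mean change is at most
$$
s^2\left(-cd_+^{2n}+Ch^{1-n}\right).
$$
Stationarity gives $\langle d_+^{2n}\rangle\le C_nh^{1-n}$. For both $z$ and $w$, the mass outside any fixed neighbourhood of $\psi_+$ is thus smaller than every power of $1/h$.

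Split the density of $w$ smoothly into a part near $\psi_+$ and a remainder. Lemma 1 gives $\|\omega\|_1=O(h^3)$. Interpolating between this bound and the mass bound shows that the absolute sum of the Fourier coefficients of the remainder tends to zero. Hence
$$
\partial_\psi\Phi=-\tfrac12\tan\tfrac12(\psi+\psi_+)+o(1)
$$
uniformly near $\psi_+$, while $\partial_\psi\Phi=O(h^3)$ everywhere.

The second form of (5) now gives $V/s^2=\frac14\tan^2\psi_++o(1)$. The limit is $0$ for $\lambda=0$ and $\frac1{12}$ for $\lambda=\pm1$. By Lemma 1 and (6), $V$ is continuous in $k$. Together with the endpoint estimate, this proves (b). ∎

Finally, [1] associated the merging of the peaks with the return of single parameter scaling, which in our normalization means $V=\gamma$. The two do not coincide. At $k=k_*$ and $\sigma=\sigma_c$, the proof of Lemma 3 and the table in Step 3 give $V/\gamma\to v/g=2R/DZ\approx0.74$ as $\eta\to0$. When the double peak disappears, the variance at the gap centre is still about a quarter below its single parameter value.

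---

[1] L. I. Deych, D. Zaslavsky and A. A. Lisyansky, Phys. Rev. Lett. **81**, 5390 (1998).

[2] P.-G. Luan and Z. Ye, Comment on [1], arXiv:cond-mat/0007073; see also arXiv:cond-mat/0106400.

[3] L. I. Deych, A. A. Lisyansky and B. L. Altshuler, Phys. Rev. Lett. **84**, 2678 (2000); Phys. Rev. B **64**, 224202 (2001).

[4] R. Schrader, H. Schulz-Baldes and A. Sedrakyan, arXiv:math-ph/0405019; M. Drabkin and H. Schulz-Baldes, arXiv:1502.07845.

[5] H. Schomerus and M. Titov, Phys. Rev. E **66**, 066207 (2002); K. Ramola and C. Texier, arXiv:1402.6943.

[6] C. Texier, arXiv:1907.08512; A. Comtet, C. Texier and Y. Tourigny, arXiv:1911.00117.

[7] M. A. Kaliteevski, D. M. Beggs, S. Brand, R. A. Abram and V. V. Nikolaev, Phys. Rev. B **73**, 033106 (2006).

[8] P. W. Anderson, D. J. Thouless, E. Abrahams and D. S. Fisher, Phys. Rev. B **22**, 3519 (1980); M. V. Berry and S. Klein, Eur. J. Phys. **18**, 222 (1997).

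[9] P. Bougerol and J. Lacroix, *Products of Random Matrices with Applications to Schrödinger Operators* (Birkhäuser, 1985).

[10] Y. Benoist and J.-F. Quint, Ann. Probab. **44**, 1308 (2016).

[11] M. Bocquet, arXiv:cond-mat/9810225; A. Comtet, J.-M. Luck, C. Texier and Y. Tourigny, arXiv:1208.6430.
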